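\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmonep}{Theorem 1$'$}
\newtheorem*{thmtwop}{Theorem 2$'$}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Slope Bounds and Stable Miscoordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a coordination game, agents who best respond to random samples
may fail to coordinate in the long run. Arigapudi, Heller, and Schreiber proved
that such miscoordination is unstable under a common sample size, and that
mixing small and large samples can make it stable. We give a short,
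self-contained proof of their stability theorem. It replaces their phase-plane
analysis with one inequality, $w'(p)<w(p)/p$, for the response function $w$ of
new agents. The proof also gives explicit population shares and exponential
convergence. We then give short proofs of their other three main results.
\end{abstract}

\section{Introduction}

A two-action coordination game has two strict equilibria and a mixed one, and
most learning dynamics lead away from the mixed one. \citet{AHS}, henceforth
AHS, showed that miscoordination can nevertheless be stable when agents differ
in how much they observe. The purpose of this paper is to simplify the proof of
this result.

\paragraph{Highlights of the Model}
Agents in large populations are gradually replaced. An entrant sees the actions
of a few random opponents and best responds to what she sees. The payoffs and
the distribution of sample sizes determine a \emph{response function} $w$: when
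a share $p$ of the opponents play the first action, a share $w(p)$ of the
entrants adopt it.

\paragraph{Main Results}
We number the theorems as AHS do. Their central result is Theorem 2, together
with its two-population form, Theorem 2$'$. It says that if all samples are
initially small, then giving large samples to a suitable share of the agents
creates an asymptotically stable interior state. AHS locate a crossing of two
curves. Since their argument allows the curves to be tangent there, they
establish stability by following trajectories through the regions of the phase
plane.

Our observation is that tangency does not occur, so that the phase-plane
analysis can be dropped. For agents with small samples, the ratio $w(p)/p$ has
a negative derivative. Below the indifference threshold, agents with large
samples add an exponentially small amount to this ratio \emph{and to its
derivative}. Hence $w_i'(p)<w_i(p)/p$ on the relevant interval, in each
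population $i$. At a stationary state $w_1(p_2)=p_1$ and $w_2(p_1)=p_2$, so the
two bounds cancel:
\[
w_1'(p_2)\,w_2'(p_1)<\frac{p_1}{p_2}\cdot\frac{p_2}{p_1}=1 .
\]
This is exactly the condition for both eigenvalues of the Jacobian to be
negative.

The same cancellation, applied to the classical lower bound of \citet{MS}, shows
that a common sample size rules out stable miscoordination (Theorems 1 and
1$'$). We also prove the two remaining theorems of AHS, on miscoordination above
50\% and on global convergence (Theorems 3 and 4). None of our proofs relies on
a result of AHS.

\paragraph{Structure}
Section \ref{sec:sym} treats one population and Section \ref{sec:gen} treats
two. The complete proof of the central result consists of the estimates
\eqref{eq:tail}, Lemma \ref{lem:flat}, and the paragraph that follows each of
Theorems 2 and 2$'$. Section \ref{sec:disc} compares our proofs with the
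original ones, Section \ref{sec:lit} credits earlier work, and Section
\ref{sec:conc} concludes. The proofs of Theorems 3 and 4 are in Appendix
\ref{app}.

\section{Symmetric Coordination Games}\label{sec:sym}

\subsection{Model}

Each player chooses $a$ or $b$. Her payoff is $u>0$ if both choose $a$, it is
$1$ if both choose $b$, and it is $0$ otherwise. Thus $a$ is a best response to
a sample iff its frequency in the sample is at least $q=1/(1+u)$.

The state $p\in[0,1]$ is the share of agents who play $a$. An entrant with
sample size $k$ observes $X\sim\mathrm{Bin}(k,p)$ occurrences of $a$, and adopts
$a$ with probability
\[
F_k(p)=\Pr(X\ge m),\qquad m=\lceil kq\rceil\in\{1,\dots,k\}.
\]
As in AHS, ties are resolved in favor of $a$.\footnote{\label{fn:ties}Every
argument in Section \ref{sec:sym} holds verbatim when ties are resolved in favor
of $b$, that is, when $m=\lfloor kq\rfloor+1$.} Sample sizes follow a finitely
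supported distribution $\theta$ on the positive integers. The \emph{sampling
dynamics} of the environment $(u,\theta)$ are
\begin{equation}
\dot p=w(p)-p,\qquad w=\sum_k\theta(k)F_k .
\end{equation}
The response function $w$ is a polynomial that increases strictly on $[0,1]$
from $w(0)=0$ to $w(1)=1$.

A state is \emph{stationary} if it is a rest point of the dynamics. A stationary
state is \emph{stable} if trajectories that start sufficiently close to it
remain in any prescribed neighborhood, and it is \emph{unstable} otherwise. It
is \emph{asymptotically stable} if it is stable and attracts all nearby states.

\subsection{Preliminary Analysis}

We use the textbook linearization principle \citep[Section 2.9]{Perko}.

\begin{fact}\label{fact:lin}
Consider a rest point of a $C^1$ vector field on $\mathbb{R}^d$. If all
eigenvalues of the Jacobian there have negative real parts, then the point is
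asymptotically stable and nearby trajectories converge to it exponentially fast.
If some eigenvalue has a positive real part, then the point is unstable.
\end{fact}

For $0<p<1$, differentiating $p^l(1-p)^{k-l}$ multiplies it by
$\frac{l-kp}{p(1-p)}$. Hence, for every nonempty $S\subseteq\{0,\dots,k\}$,
\begin{equation}\label{eq:score}
\frac{d}{dp}\log\Pr(X\in S)=\frac{\E[X\mid X\in S]-kp}{p(1-p)} .
\end{equation}
For $S=\{m,\dots,k\}$ the conditional mean lies in $[kq,k]$, so
$4k(q-p)\le(\log F_k)'(p)\le k/p$ when $p\le q$. Integrating the lower bound
from $p$ to $q$ and using $F_k(q)\le1$, we obtain
\begin{equation}\label{eq:tail}
F_k(p)\le e^{-2k(q-p)^2}\quad\text{and}\quad F_k'(p)\le\frac{k}{p}\,F_k(p)
\qquad(0<p\le q).
\end{equation}
The first estimate is the inequality of \citet{Hoeffding}.

\subsection{Homogeneity and Steep Responses}

The following lemma is a special case of the inequality of \citet{MS}.

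\begin{lem}\label{lem:steep}
If all agents have the same sample size $k>1$, then
\[
w'(p)>\frac{w(p)(1-w(p))}{p(1-p)}\qquad\text{for all }p\in(0,1).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:score} to $\{m,\dots,k\}$ and to its complement, and subtract:
\[
\frac{w'(p)}{w(p)(1-w(p))}=\frac{\E[X\mid X\ge m]-\E[X\mid X\le m-1]}{p(1-p)} .
\]
The first mean is at least $m$ and the second is at most $m-1$. One of these
bounds is strict, because $X$ takes $k+1\ge3$ values with positive probability.
\end{proof}

\begin{thm}\label{thm1}
With a common sample size $k>1$, every interior stationary state is unstable,
and there is at most one such state.
\end{thm}

\begin{proof}
By Lemma \ref{lem:steep}, the polynomial $w(p)-p$ has a positive derivative at
each of its roots in $(0,1)$. Such a root is unstable by Fact \ref{fact:lin}. It
is unique because a polynomial cannot cross zero upward at two consecutive
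roots.
\end{proof}

\subsection{Heterogeneity and Flat Responses}

Following AHS (Appendix A.6), raising the sample size of a share $\alpha$ of the
agents to $n$ means replacing $\theta$ with
$\theta^{\alpha,n}=(1-\alpha)\theta+\alpha\mathbf{1}_n$, where $\mathbf{1}_n$ is
the point mass at $n$. To describe the suitable shares, assume that
$\max\supp\theta>1$, and let
\[
g_\theta(p)=\sum_k\theta(k)\,\frac{1-(1-p)^k}{p}
=\sum_k\theta(k)\sum_{l=0}^{k-1}(1-p)^l .
\]
The last expression shows that $g_\theta'<0$ on $[0,1]$ and that
$g_\theta(1)=1$. Hence, for each $c\in(0,1)$,
\[
A(\theta,c)=\{\alpha:\ (1-\alpha)g_\theta(0)>1>(1-\alpha)g_\theta(c)\}
\]
is a nonempty open subinterval of $(0,1)$.

\begin{lem}\label{lem:flat}
Let $1<\max\supp\theta<u+1$. Suppose that $0<x<y<q$ and
\begin{equation}\label{eq:share}
(1-\alpha)g_\theta(x)>1>(1-\alpha)g_\theta(y).
\end{equation}
Then, for all large $n$, the response function $w$ of $(u,\theta^{\alpha,n})$
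maps $[x,y]$ into itself and satisfies $w'(p)<w(p)/p$ on $[x,y]$.
\end{lem}

\begin{proof}
Each $k\in\supp\theta$ has $kq<1$, so $F_k(p)=1-(1-p)^k$. Therefore
\[
r(p):=\frac{w(p)}{p}=(1-\alpha)g_\theta(p)+\alpha\,\frac{F_n(p)}{p}.
\]
By \eqref{eq:tail}, both $F_n$ and $F_n'$ lie between $0$ and
$(n/x)e^{-2n(q-y)^2}$ on $[x,y]$. So the last term and its derivative tend to
zero uniformly on $[x,y]$. For large $n$ it follows that $r(x)>1>r(y)$ and that
$r'<0$ on $[x,y]$. The first property says that $w(x)>x$ and $w(y)<y$, so the
increasing function $w$ maps $[x,y]$ into itself. The second says that
$w'(p)<w(p)/p$.
\end{proof}

\begin{thm}\label{thm2}
Let $1<\max\supp\theta<\max(u,1/u)+1$, and let
$\alpha\in A(\theta,\min(q,1-q))$. For all large $n$, the environment
$(u,\theta^{\alpha,n})$ has an asymptotically stable interior state.
\end{thm}

\begin{proof}
Swapping the names of the actions replaces $u$ with $1/u$ and $q$ with $1-q$,
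and reverses the tie-breaking rule (see Footnote \ref{fn:ties}). So we may
assume that $u\ge1$, and then $\alpha\in A(\theta,q)$. Choose $x>0$ near $0$ and
$y<q$ near $q$ so that \eqref{eq:share} holds. By Lemma \ref{lem:flat}, $w$ has
a fixed point $p\in[x,y]$, and $w'(p)<w(p)/p=1$. Now apply Fact \ref{fact:lin}.
\end{proof}

\section{General Coordination Games}\label{sec:gen}

\subsection{Model}

There are now two populations, $i\in\{1,2\}$, and $j$ denotes the population
other than $i$. Population $i$ earns $u_i>0$ from coordinating on $a$, and it
samples population $j$ with sample sizes distributed according to $\theta_i$. As
in AHS, the actions are labeled so that $u_1\ge1$; we use this only in Theorem
\ref{thm4}. Let $q_i=1/(1+u_i)$, and let $w_i$ be the response function of
$(u_i,\theta_i)$. The state $\bp=(p_1,p_2)\in[0,1]^2$ evolves according to
\begin{equation}\label{eq:dyn}
\dot p_1=w_1(p_2)-p_1,\qquad \dot p_2=w_2(p_1)-p_2 .
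\end{equation}

Let $h=w_1\circ w_2$. The stationary states are the points $(p_1,w_2(p_1))$ with
$h(p_1)=p_1$. All of them are interior, except for the \emph{pure} states
$(0,0)$ and $(1,1)$. At a stationary state $h'(p_1)=w_1'(p_2)w_2'(p_1)\ge0$, and
the Jacobian
\[
\begin{pmatrix}-1&w_1'(p_2)\\ w_2'(p_1)&-1\end{pmatrix}
\]
has eigenvalues $-1\pm\sqrt{h'(p_1)}$. Fact \ref{fact:lin} therefore gives the
following test.

\begin{fact}\label{fact:test}
A stationary state with $h'(p_1)<1$ is asymptotically stable. An interior
stationary state with $h'(p_1)>1$ is unstable.
\end{fact}

\subsection{Theorems 1 and 2 with Two Populations}

Both theorems extend by multiplying the slope bounds of the two populations.

\begin{thmonep}
Suppose that each population $i$ has a common sample size $k_i>1$. Then every
interior stationary state is unstable, and there is at most one such state.
\end{thmonep}

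\begin{proof}
At an interior stationary state, Lemma \ref{lem:steep} gives
\[
h'(p_1)=w_1'(p_2)\,w_2'(p_1)>
\frac{p_1(1-p_1)}{p_2(1-p_2)}\cdot\frac{p_2(1-p_2)}{p_1(1-p_1)}=1 .
\]
Instability follows from Fact \ref{fact:test}. Uniqueness follows as in Theorem
\ref{thm1}, with $h$ in place of $w$.
\end{proof}

\begin{thmtwop}
For each $i$, let $1<\max\supp\theta_i<u_i+1$, and let
$\alpha_i\in A(\theta_i,\min(q_1,q_2))$. For all large $n$, the environment with
sample size distributions $\theta_1^{\alpha_1,n}$ and $\theta_2^{\alpha_2,n}$
has an asymptotically stable interior state.
\end{thmtwop}

\begin{proof}
Choose $x>0$ near $0$ and $y<\min(q_1,q_2)$ near $\min(q_1,q_2)$ so that
\eqref{eq:share} holds in both populations. By Lemma \ref{lem:flat}, for large
$n$ both $w_1$ and $w_2$ map $[x,y]$ into itself. So $h$ has a fixed point
$p_1\in[x,y]$, and $p_2=w_2(p_1)\in[x,y]$. The same lemma gives
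\[
h'(p_1)=w_1'(p_2)\,w_2'(p_1)<\frac{p_1}{p_2}\cdot\frac{p_2}{p_1}=1 ,
\]
and Fact \ref{fact:test} completes the proof.
\end{proof}

\subsection{Miscoordination in Most Matches}

In state $\bp$, a random pair miscoordinates with probability
$p_1(1-p_2)+p_2(1-p_1)$. This probability can exceed one half in a stable state
when the two populations strongly prefer different outcomes.

\begin{thm}\label{thm3}
Let $\theta_1,\theta_2$ be arbitrary, and let $K$ be the largest sample size in
their supports. Suppose that $u_1\ge2^{K+1}$ and $1/u_2\ge2^{K+1}$. For all
large $n$, the environment with distributions $\theta_1^{1/2,n}$ and
$\theta_2^{1/2,n}$ has an asymptotically stable interior state whose
miscoordination probability exceeds $1/2$.
\end{thm}

\begin{proof}[Sketch of proof]
Away from the boundary, agents with large samples nearly always play $a$ in
population 1 and $b$ in population 2. This forces $h$ to cross the diagonal
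downward at a state with $p_2<\frac12<p_1$. Any downward crossing, tangential or
not, is asymptotically stable. The full proof is in Appendix \ref{app:3}.
\end{proof}

\subsection{Miscoordination from Every Nonpure Initial State}

Write $\E_{<s}(\theta)=\sum_{k<s}k\,\theta(k)$ and
$\E_{\le s}(\theta)=\sum_{k\le s}k\,\theta(k)$.

\begin{thm}\label{thm4}\leavevmode
\begin{enumerate}
\item If $\theta_1(1)\,\E_{<1/u_2+1}(\theta_2)>1$ and
$\theta_2(1)\,\E_{<u_1+1}(\theta_1)>1$, then every trajectory that does not
start at a pure state converges to an interior stationary state.
\item If $\theta_1(1)\,\E_{\le1/u_2+1}(\theta_2)<1$ or
$\theta_2(1)\,\E_{\le u_1+1}(\theta_1)<1$, then some pure state is
asymptotically stable.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof]
The slopes of $w_i$ at $0$ and $1$ are truncated means of $\theta_i$. In Part 1,
both $h'(0)$ and $h'(1)$ exceed one, so neither pure state attracts any other
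state. In Part 2, one of these slopes is below one. The full proof is in
Appendix \ref{app:4}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the Original Proofs}

The only earlier proof of Theorems 2 and 2$'$ that we know is that of AHS. For
Theorem 2$'$, they use a second-order expansion with a remainder to find a
crossing of $w_2$ and $w_1^{-1}$. Stability then comes from their Proposition 1.
That proposition rests on the finiteness of the set of stationary states and on
three lemmas, which sort states into nine classes and track trajectories among
them. Their Theorem 2 requires, in addition, an equivalence between one and two
populations (their Proposition 2 and Lemma 4).

Our proof uses none of these steps. In their place it uses the estimates
\eqref{eq:tail}, which control $F_n'$ as well as $F_n$, and the eigenvalues of a
$2\times2$ matrix. AHS also use linearization, but only at the pure states.

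For Theorem 1$'$, AHS count the inflection points of a composition of two
binomial tails (their Proposition 3), show that a pure state is stable (their
Proposition 4), and return to the phase plane. Lemma \ref{lem:steep} replaces
all three steps.

For Theorems 3 and 4 the gain is smaller. Our estimates of the response
functions essentially follow AHS. What is shorter is the dynamic part
(Proposition \ref{prop:dyn} below), where differentiating two products replaces
the classification of states.

\subsection{Further Implications}

The states found in Theorems 2 and 2$'$ have strictly negative eigenvalues, so
nearby populations converge to them exponentially fast. The admissible shares
are explicit and do not depend on $n$. For example, if $u=3/2$ and everyone
initially samples two opponents, then $g_\theta(p)=2-p$ and $q=2/5$. Theorem
\ref{thm2} then applies whenever the share who keep their small samples lies in
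$(0.5,\,0.625)$. This contains the interval $(0.5,\,0.6)$ that AHS report for
the same example.

The large samples also need not be equal. The proof of Lemma \ref{lem:flat} goes
through if $F_n$ is replaced with any average of finitely many functions $F_k$
with $k\ge n$.

\section{Related Literature}\label{sec:lit}

\paragraph{Sampling Dynamics}
The dynamics go back to \citet{Sandholm} and \citet{OR}, and \citet{OST} use
them for equilibrium selection. \citet{Osawa} combines sampling with logit
choice. The theorems proved here are due to AHS, apart from the explicit
constants. AHS also explain their results informally in terms of the slope of
$w$. Their sketch of Theorem 2 notes that $w(p)/p$ decreases for small samples,
and uses this to choose $\alpha$. We carry that monotonicity over to the mixed
population and use it to prove stability. The precursor paper \citep{AHS21}
likewise ties the stability of the symmetric state of a hawk--dove game to the
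sensitivity of the response at that state.

\paragraph{Reliability Theory and Cooperative Systems}
Lemma \ref{lem:steep}, and its use to show that an interior fixed point is
unique, come from the study of relay networks by \citet{MS}. Our derivation is a
form of the covariance argument of \citet{BES}. The link between a decreasing
ratio $w(p)/p$ and stability is familiar from the theory of concave monotone
systems \citep{Kras,Smith}. The system \eqref{eq:dyn} is cooperative, and
\citet{Hirsch} shows that the solutions of planar cooperative systems are
eventually monotone. Comparing ordered trajectories, as we do in Appendix
\ref{app:dyn}, is also a standard device of that theory. We borrow these ideas,
but we prove each statement that we need.

\section{Conclusion}\label{sec:conc}

Two bounds on the slope of the response function account for the contrast
between homogeneous and heterogeneous populations. A common sample size $k>1$
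gives $w'>w(1-w)/(p(1-p))$, and a suitable mixture of small and large samples
gives $w'<w/p$ on an invariant interval. At a stationary state, either bound
cancels across the two populations, and linearization settles stability. We have
not considered the extensions to more actions or more players in the online
appendix of AHS.

\appendix
\section{Appendix: Formal Proofs}\label{app}

\subsection{General Result for Two-Population Dynamics}\label{app:dyn}

The next proposition is not used for Theorems 1, 2, 1$'$, or 2$'$. Parts 1 and 2
reprove what we need from Proposition 1 of AHS. The product used in Part 3 is
suggested by their sketch of Theorem 4.

\begin{prop}\label{prop:dyn}
The dynamics \eqref{eq:dyn} have the following properties.
\begin{enumerate}
\item Every trajectory converges to a stationary state.
\item If $0<x<y<1$, $h(x)>x$, and $h(y)<y$, then there is an asymptotically
stable state with $p_1\in(x,y)$.
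\item Let $\bp^*$ be a stationary state with $h'(p_1^*)>1$. If two trajectories
$\bp$ and $\tilde{\bp}$ satisfy $(p_1-\tilde p_1)(p_2-\tilde p_2)>0$ at some
time, then they do not both converge to $\bp^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W(\bp)=(w_1(p_2),w_2(p_1))$. A closed rectangle $B\subseteq[0,1]^2$ with
$W(B)\subseteq B$ is forward invariant. Indeed, the Euler steps
$\bp\mapsto(1-s)\bp+sW(\bp)$, $0<s\le1$, stay in $B$ by convexity, and the Euler
approximations converge to the trajectory. In particular, trajectories stay in
$[0,1]^2$.

\emph{Part 1.} The functions $v_i=e^t\dot p_i$ satisfy
$\dot v_i=w_i'(p_j)v_j$. Hence
\[
\frac{d}{dt}(v_1v_2)=w_1'(p_2)v_2^2+w_2'(p_1)v_1^2\ge0,\qquad
\frac{d}{dt}v_i^2=2w_i'(p_j)\,v_1v_2 .
\]
If $v_1v_2$ is always negative, then neither $v_i$ changes sign. Otherwise
$v_1v_2\ge0$ from some time on. From then on each $v_i^2$ is nondecreasing, so
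again neither $v_i$ changes sign. Thus each $p_i$ is eventually monotone, and it
converges. The limit of a convergent trajectory is stationary.

\emph{Part 2.} The nonzero polynomial $h(p)-p$ changes sign from positive to
negative at some root $z\in(x,y)$. For every small $\epsilon>0$, the interval
$I=[z-\epsilon,z+\epsilon]$ contains no other root, and $h(I)\subseteq I$
because $h$ is increasing. So $W$ maps $B=I\times w_2(I)$ into itself. A
trajectory that starts in $B$ stays there, and by Part 1 it converges to
$(z,w_2(z))$, the only stationary state in $B$. These rectangles are arbitrarily
small neighborhoods of that state, which is therefore asymptotically stable.

\emph{Part 3.} Let $d_i=p_i-\tilde p_i$ and $D=d_1d_2$. Then
$\dot d_i=c_id_j-d_i$, where $c_i=\int_0^1w_i'(\tilde p_j+sd_j)\,ds\ge0$. Hence
\[
\dot D=c_1d_2^2+c_2d_1^2-2D\ge2\left(\sqrt{c_1c_2}-1\right)D .
\]
So $D$, once positive, stays positive. If both trajectories converged to
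$\bp^*$, then $c_1c_2\to h'(p_1^*)>1$, and $D$ would eventually be increasing.
This contradicts $D\to0$.
\end{proof}

\begin{rem}
In the setting of Theorem 1$'$, Part 3 shows that each line of slope one
contains at most one initial state that converges to the interior stationary
state. By Part 1 and Fubini's theorem, almost every initial state therefore
converges to a pure state.
\end{rem}

\subsection{Proof of Theorem \ref{thm3} (Miscoordination in Most Matches)}
\label{app:3}

Let $\delta=2^{-K-1}$, so that $q_1<\delta$ and $q_2>1-\delta$. Write
$w_i=\frac12(f_i+L_i)$, where $f_i$ is the response function of
$(u_i,\theta_i)$ and $L_i$ is that of $(u_i,\mathbf{1}_n)$. An agent whose
sample is unanimous copies it, so $2^{-K}\le f_i(\frac12)\le1-2^{-K}$. Thus
\[
w_2(\tfrac12)\ge\delta\qquad\text{and}\qquad w_1(\tfrac12)\le1-\delta .
\]
By the law of large numbers, $L_1(\delta)\to1$ and $L_2(1-\delta)\to0$ as
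$n\to\infty$. Since $f_1(\delta)>0$ and $f_2(1-\delta)<1$, for large $n$ we have
$w_1(\delta)>\frac12>w_2(1-\delta)$. It follows that
\[
h(\tfrac12)\ge w_1(\delta)>\tfrac12\qquad\text{and}\qquad
h(1-\delta)<w_1(\tfrac12)\le1-\delta .
\]
Part 2 of Proposition \ref{prop:dyn} gives an asymptotically stable state with
$\frac12<p_1<1-\delta$. It satisfies $0<p_2<w_2(1-\delta)<\frac12$, so
\[
p_1(1-p_2)+p_2(1-p_1)
=\tfrac12+2\left(p_1-\tfrac12\right)\left(\tfrac12-p_2\right)>\tfrac12 .
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm4} (Global Convergence)}\label{app:4}

We have $F_k'(0)=k$ if $m=1$, that is, if $k\le u+1$, and $F_k'(0)=0$ otherwise.
Likewise, $F_k'(1)=k$ if $m=k$, that is, if $k<1/u+1$, and $F_k'(1)=0$
otherwise. Since $u_1\ge1$, this gives $w_1'(1)=\theta_1(1)$ and
\[
h'(0)=\E_{\le u_1+1}(\theta_1)\,\E_{\le u_2+1}(\theta_2),\qquad
h'(1)=\theta_1(1)\,\E_{<1/u_2+1}(\theta_2).
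\]

\emph{Part 1.} Since $\E_{\le u_2+1}(\theta_2)\ge\theta_2(1)$, the hypotheses
give $h'(0)>1$ and $h'(1)>1$. A trajectory that starts at a nonpure state has
$p_1p_2>0$ for small $t>0$, because $p_i=0<p_j$ implies $\dot p_i>0$. Similarly,
it has $(1-p_1)(1-p_2)>0$ for small $t>0$. Apply Part 3 of Proposition
\ref{prop:dyn}, with $\tilde{\bp}$ constant at $(0,0)$ and then at $(1,1)$. It
shows that the trajectory converges to neither pure state. By Part 1 of the
proposition, it converges to an interior stationary state.

\emph{Part 2.} The first inequality implies $h'(1)<1$. Suppose that the second
holds. If $u_2<1$, then $h'(0)=\E_{\le u_1+1}(\theta_1)\,\theta_2(1)<1$. If
$u_2\ge1$, then
$h'(1)=\theta_1(1)\theta_2(1)\le\E_{\le u_1+1}(\theta_1)\,\theta_2(1)<1$. In
each case Fact \ref{fact:test} gives an asymptotically stable pure state.\qed

\begin{thebibliography}{99}

\bibitem[Arigapudi et~al.(2021)]{AHS21}
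Arigapudi, S., Y. Heller, and A. Schreiber (2021). Sampling dynamics and stable
mixing in hawk--dove games. arXiv:2107.08423.

\bibitem[Arigapudi et~al.(2023)]{AHS}
Arigapudi, S., Y. Heller, and A. Schreiber (2023). Heterogeneous noise and
stable miscoordination. arXiv:2305.10301. Numbering refers to the final
preprint, accepted by \emph{American Economic Journal: Microeconomics}.

\bibitem[Birnbaum et~al.(1961)]{BES}
Birnbaum, Z. W., J. D. Esary, and S. C. Saunders (1961). Multi-component systems
and structures and their reliability. \emph{Technometrics} 3, 55--77.

\bibitem[Hirsch(1985)]{Hirsch}
Hirsch, M. W. (1985). Systems of differential equations that are competitive or
cooperative II: Convergence almost everywhere. \emph{SIAM Journal on
Mathematical Analysis} 16, 423--439.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
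variables. \emph{Journal of the American Statistical Association} 58, 13--30.

\bibitem[Krasnosel'skii(1964)]{Kras}
Krasnosel'skii, M. A. (1964). \emph{Positive Solutions of Operator Equations}.
Noordhoff.

\bibitem[Moore and Shannon(1956)]{MS}
Moore, E. F. and C. E. Shannon (1956). Reliable circuits using less reliable
relays. \emph{Journal of the Franklin Institute} 262, 191--208 and 281--297.

\bibitem[Osawa(2026)]{Osawa}
Osawa, M. (2026). Sampling logit equilibrium and endogenous payoff distortion.
arXiv:2603.09539.

\bibitem[Osborne and Rubinstein(2003)]{OR}
Osborne, M. J. and A. Rubinstein (2003). Sampling equilibrium, with an
application to strategic voting. \emph{Games and Economic Behavior} 45,
434--441.

\bibitem[Oyama et~al.(2015)]{OST}
Oyama, D., W. H. Sandholm, and O. Tercieux (2015). Sampling best response
dynamics and deterministic equilibrium selection. \emph{Theoretical Economics}
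10, 243--281.

\bibitem[Perko(2001)]{Perko}
Perko, L. (2001). \emph{Differential Equations and Dynamical Systems} (3rd ed.).
Springer.

\bibitem[Sandholm(2001)]{Sandholm}
Sandholm, W. H. (2001). Almost global convergence to $p$-dominant equilibrium.
\emph{International Journal of Game Theory} 30, 107--116.

\bibitem[Smith(1986)]{Smith}
Smith, H. L. (1986). Cooperative systems of differential equations with concave
nonlinearities. \emph{Nonlinear Analysis} 10, 1037--1052.

\end{thebibliography}
\end{document}
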